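# Helicity amplitudes in $B\to D^*\bar\nu l$ decay to all orders in $1/m_Q$ in the BPS limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $D^*$ helicity amplitudes of $B\to D^*\bar\nu l$ for the quark current $\gamma^\mu-\alpha\gamma^\mu\gamma_5$ at finite heavy quark masses. In Uraltsev's BPS limit, $\mu_\pi^2=\mu_G^2$, and with hard gluon corrections left aside, we obtain all the amplitudes in closed form up to one normalization. The formulas hold at every recoil and to all orders in $1/m_c$ and $1/m_b$. The whole breaking of heavy quark spin symmetry in the helicity fractions reduces to one number, fixed by the meson masses and $m_b+m_c$. Eliminating this number gives $\alpha$ in terms of measurable ratios alone. Away from the limit we derive an exact remainder for the ratio that controls the helicity asymmetry. It has no term of order $1/m_c$, and it is bounded by norms that vanish in the BPS limit.

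## I. Introduction

Semileptonic $B$ decays test both the structure of the weak current and heavy quark symmetry [1,2]. The polarization of the $D^*$ in $B\to D^*\bar\nu l$ is especially useful, because it is sensitive to the relative weight of the vector and axial currents.

Dai and Oset [3] gave simple formulas for the three helicity distributions with the current $\gamma^\mu-\alpha\gamma^\mu\gamma_5$, where $\alpha=1$ in the standard model (SM). They proposed the difference between helicities $-1$ and $+1$ as a probe of $\alpha$. The form factor cancels in their ratios, but their formulas are those of infinitely heavy quarks. At finite mass the transverse fractions involve $\alpha/R_1(w)$, where $R_1$ is a ratio of form factors. Power corrections can therefore imitate a right-handed current.

The corrections of first order in $1/m_Q$ are well known [2,4,5], and they are used in the recent LHCb fit of the right-handed coupling [6]. At order $1/m_c^2$ six further functions appear [7]. These are either fitted [8] or reduced by a conjectured power counting, the residual chiral expansion [9]. Alternatively one takes the form factors from the lattice [10,11].

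Results to all orders exist in the BPS limit, where the kinetic and chromomagnetic parameters $\mu_\pi^2$ and $\mu_G^2$ coincide. Uraltsev [12] showed that all power corrections to $B\to D$ then vanish, and the consequences for local matrix elements were extended in [13]. He concluded that there is no such protection for $B\to D^*$, whose corrections are uncertain already at order $1/m_c^2$ (see also [14]).

Jugeau, Le Yaouanc, Oliver and Raynal [15] found in this limit the Isgur–Wise function $\xi=[2/(w+1)]^{3/2}$ and the subleading function $\eta=1/2$. For the first order Lagrangian corrections they obtained only the zero recoil relations $\chi_1'(1)=\chi_2(1)=\chi_3'(1)=0$. Their form of $\xi$ was later traced to an irreducible representation of the Lorentz group [16].

In the present work we show that the BPS limit determines $B\to D^*$ as well, apart from its normalization. The power corrections do not vanish, but they can be summed. We borrow the Lorentz group description of the light cloud from [16], and the use of a Ward identity from the treatment of $B\to D$ in [12]. The new step is to apply them to the exact $D^*$ state at finite charm mass. Only two of its components overlap with a moving BPS state, and the axial Ward identity fixes their ratio.

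## II. Formalism

We take the quark current

$$
\bar c\gamma^\mu(1-\alpha\gamma_5)b=V^\mu-\alpha A^\mu , \tag{1}
$$

with $\alpha$ real, and a left-handed lepton current. With $q^2$ the squared invariant mass of the lepton pair, we define

$$
w=\cosh\theta=\frac{m_B^2+m_{D^*}^2-q^2}{2m_Bm_{D^*}},\qquad C=\cosh\frac\theta2,\qquad t=\tanh\frac\theta2=\sqrt{\frac{w-1}{w+1}}, \tag{2}
$$

together with $M_\pm=m_B\pm m_{D^*}$, $r=m_{D^*}/m_B$ and $\Sigma=m_b+m_c$.

Our framework is that of [12,13,16]. Hard gluons are left to the matching coefficients, and heavy quark pairs are not created. We do not expand in the quark masses. "All orders" thus refers to the power corrections with tree level matching, and excludes the exponentially small terms discussed in [12].

For a meson $X$ at rest containing the heavy quark $Q$, we write in the Dirac representation

$$
\Psi_X=\frac{Q(0)|X\rangle}{\sqrt{2m_X}}=\begin{pmatrix}\varphi\\ \chi\end{pmatrix}. \tag{3}
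$$

Heavy quark number gives $\|\Psi_X\|=1$. Each component of $\Psi_X$ is a state of the light degrees of freedom with a colour source at the origin. The space of these states is the same for $b$ and $c$. It carries a unitary representation of parity and of the Lorentz group, with rotation generators $\mathbf J$ and boost generators $\mathbf K$.

We work in the $D^*$ rest frame, with the $B$ moving along $-z$. The spin component $M'$ of the $D^*$ along $z$ is then its helicity. The matrix elements are scalar products,

$$
\frac{\langle D^*|\bar c\,\Gamma b|B\rangle}{2\sqrt{m_Bm_{D^*}}}=\big(\Psi_{D^*},\gamma^0\Gamma\,\Psi_B(\theta)\big), \tag{4}
$$

and covariance of the quark field gives

$$
\Psi_B(\theta)=C\begin{pmatrix}U\varphi_B-t\sigma_3U\chi_B\\ U\chi_B-t\sigma_3U\varphi_B\end{pmatrix},\qquad U=e^{i\theta K_3}. \tag{5}
$$

Angular momentum and parity fix the form of the components. The $B$ has spin zero, so

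$$
\varphi_B=\frac{e_{1/2}\!\downarrow-\,e_{-1/2}\!\uparrow}{\sqrt2},\qquad \chi_B=\frac{\tilde e_{1/2}\!\downarrow-\,\tilde e_{-1/2}\!\uparrow}{\sqrt2}. \tag{6}
$$

The arrows denote the heavy quark spin, and $e$, $\tilde e$ are light multiplets with $j^\pi=\frac12^-,\frac12^+$.

The upper component of the $D^*$ contains multiplets $a$ and $d$ with $j^\pi=\frac12^-,\frac32^-$:

$$
\begin{aligned}
\varphi^{+1}&=\big(a_{1/2}-\tfrac12d_{1/2}\big)\!\uparrow+\tfrac{\sqrt3}2\,d_{3/2}\!\downarrow,\\
\varphi^{0}&=\tfrac1{\sqrt2}\big[(a_{1/2}+d_{1/2})\!\downarrow+\,(a_{-1/2}-d_{-1/2})\!\uparrow\big].
\end{aligned} \tag{7}
$$

The lower component $\chi^{M'}$ has the same form, with $(a,d)$ replaced by multiplets $(s,p)$ with $j^\pi=\frac12^+,\frac32^+$. We write $\|y\|$ for the norm of any member of a multiplet $y$, so that $\|a\|^2+\|d\|^2+\|s\|^2+\|p\|^2=1$. These four multiplets contain all the power corrections of the charm side. We assume nothing else about them.

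The boost conserves $J_3$, so we only need

$$
F_y=\langle y_{1/2}|U|e_{1/2}\rangle,\qquad \tilde F_y=\langle y_{1/2}|U|\tilde e_{1/2}\rangle . \tag{8}
$$

The product of parity and $e^{-i\pi J_2}$ commutes with $U$. It follows that

$$
(j+\tfrac12)\langle y_{-1/2}|U|e_{-1/2}\rangle=nF_y,\qquad n=\pi_y\pi_e(-1)^{j-1/2}(j+\tfrac12). \tag{9}
$$

Thus $n=1,-2,-1,2$ for $y=a,d,s,p$. The signs are reversed when $e$ is replaced by $\tilde e$. We introduce

$$
f_T=F_a-\tfrac12F_d,\quad f_L=F_a+F_d,\quad g_T=F_s-\tfrac12F_p,\quad g_L=F_s+F_p, \tag{10}
$$

and the same combinations with tildes.

For $M'=+1$ the current contains $\sigma_+=(\sigma_1+i\sigma_2)/\sqrt2$, and we call its matrix elements $V_T$ and $A_T$. They follow from $\sigma_+\varphi_B=-\sigma_+\sigma_3\varphi_B=e_{1/2}\!\uparrow$, and likewise for $\chi_B$. For $M'=0$ the nonzero products are

$$
(\varphi^0,\sigma_3U\varphi_B)=-f_L,\quad(\chi^0,U\varphi_B)=g_L,\quad(\varphi^0,U\chi_B)=\tilde f_L,\quad(\chi^0,\sigma_3U\chi_B)=-\tilde g_L .
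$$

With the normalization of Eq. (4), and $P$ the matrix element of $\bar c\gamma_5b$, we find

$$
\begin{aligned}
V_T&=C\,(tf_T+g_T+\tilde f_T+t\tilde g_T), & A_T&=C\,(f_T+tg_T+t\tilde f_T+\tilde g_T),\\
A^0&=C\,(tf_L+g_L+\tilde f_L+t\tilde g_L), & A^3&=-C\,(f_L+tg_L+t\tilde f_L+\tilde g_L),\\
P&=C\,(tf_L-g_L+\tilde f_L-t\tilde g_L).
\end{aligned} \tag{11}
$$

Two exact constraints act on these overlaps. The first is the axial Ward identity $q\cdot A=-\Sigma P$, with $q^0=m_Bw-m_{D^*}$ and $q^3=-m_B\sinh\theta$. Using $wt-\sinh\theta=-t$ and $w-t\sinh\theta=1$, it becomes

$$
g_L=-2\kappa\,tf_L+2\big(\lambda_1\tilde f_L-\lambda_2\,t\tilde g_L\big), \tag{12}
$$

where

$$
\kappa=\frac{M_+-\Sigma}{2(\Sigma-M_-)},\qquad\lambda_1=\frac{\Sigma+M_-}{2(\Sigma-M_-)},\qquad\lambda_2=\frac{\Sigma+M_+}{2(\Sigma-M_-)}. \tag{13}
$$

The second constraint comes from the Lorentz algebra. The Casimir operator $\mathbf J\cdot\mathbf K$ defines a $\frac12^+$ doublet

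$$
e'=2\,\mathbf J\cdot\mathbf K\,e,\qquad e'_{1/2}=K_3e_{1/2}+K_+e_{-1/2},\qquad\beta\equiv\|e'\|/\|e\| , \tag{14}
$$

where $K_+=K_1+iK_2$. The commutators $[K_3,J_+]=K_+$ and $[K_3,K_+]=-J_+$ give

$$
J_+U=U(\cosh\theta\,J_+-i\sinh\theta\,K_+).
$$

We take this between $y_{1/2}$ and $e_{-1/2}$ and use Eq. (9), which gives

$$
i\langle y_{1/2}|UK_+|e_{-1/2}\rangle=\frac{\cosh\theta-n}{\sinh\theta}\,F_y .
$$

We now add $dF_y/d\theta=i\langle y_{1/2}|UK_3|e_{1/2}\rangle$. Since $d\ln t/d\theta=1/\sinh\theta$, the result is

$$
\frac d{d\theta}\Big[t^{-n}\sinh\theta\;F_y\Big]=i\,t^{-n}\sinh\theta\;\langle y_{1/2}|U|e'_{1/2}\rangle . \tag{15}
$$

For $n<0$ the bracket vanishes at $\theta=0$, because $F_y$ is bounded. For $\theta'\le\theta$ we have

$$
\frac{t(\theta')^{|n|}\sinh\theta'}{t(\theta)^{|n|}\sinh\theta}\le\frac{\cosh\theta'-1}{\cosh\theta-1}\le\frac{\theta'^2}{\theta^2}.
$$

Integrating Eq. (15) and using the unitarity of $U$, we obtain

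$$
|F_y|\le\tfrac13\,\theta\,\beta\,\|e\|\,\|y\|\qquad\text{for every multiplet with }n<0 . \tag{16}
$$

Let us identify $\beta$ in the static limit, where $\|e\|=1$ and $\xi=F_e/C$. For $y=e'$, Eq. (15) gives $F_{e'}=i\theta\beta^2/3+O(\theta^3)$. Since $\mathbf J\cdot\mathbf K$ is Hermitian and commutes with $U$, this is also the source term for $y=e$. Hence $F_e=1-(\frac14+\frac16\beta^2)\theta^2+\dots$, and the slope of $\xi$ is

$$
\rho^2=\tfrac34+\tfrac13\beta^2 . \tag{17}
$$

Our $\beta$ is therefore the parameter of the BPS expansion of [12].

## III. Results

We use the following known facts about the limit $\mu_\pi^2=\mu_G^2$ [12,15]. The slope is $\rho^2=3/4$. The static wave function of the pseudoscalar meson solves the finite mass problem with vanishing lower components. Finally, $m_B-m_b=m_D-m_c=\bar\Lambda$. In our notation the first two facts read

$$
\beta=0,\qquad\tilde e=0 . \tag{18}
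$$

All the $\tilde F_y$ then vanish, and Eq. (16) gives $F_s=F_d=0$ at every recoil. For $y=a$, Eq. (15) gives $F_a=Z/C^2$ with a constant $Z$. Equation (10) reduces to $f_T=f_L=F_a$ and $g_L=-2g_T=F_p$. The Ward identity (12) fixes the one remaining function:

$$
f_T=f_L=\frac Z{C^2},\qquad g_T=\kappa t\,\frac Z{C^2},\qquad g_L=-2\kappa t\,\frac Z{C^2}. \tag{19}
$$

There is a check here. Equation (15) with $n=2$ independently requires $F_p\propto t/C^2$, which is the shape the Ward identity has produced.

The helicity amplitudes, in units of $2\sqrt{m_Bm_{D^*}}$, are

$$
H_\pm=\alpha A_T\mp V_T,\qquad H_0=\alpha\,\frac{q^3A^0-q^0A^3}{\sqrt{q^2}},\qquad H_t=-\alpha\,\frac{q\cdot A}{\sqrt{q^2}},
$$

where $H_-$ follows from $H_+$ by reflection. Inserting Eq. (19) into Eq. (11), we arrive at our main result:

$$
\boxed{\begin{aligned}
H_\pm&=\frac ZC\Big[\alpha(1+\kappa t^2)\mp(1+\kappa)\,t\Big],\\
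H_0&=\frac ZC\,\frac{\alpha}{\sqrt{q^2}}\,\big(M_-+2\kappa t^2M_+\big),\\
H_t&=\frac ZC\,\frac{\alpha\,t}{\sqrt{q^2}}\,\big(M_++2\kappa M_-\big).
\end{aligned}} \tag{20}
$$

No mass expansion has been made. With $\Delta=m_{D^*}-m_D$, the BPS mass relation turns Eq. (13) into

$$
\kappa=\frac{2\bar\Lambda+\Delta}{2(2m_c+\Delta)} . \tag{21}
$$

The endpoint conditions are satisfied: $H_0=H_\pm$ at $w=1$, and $H_0=H_t$ at $q^2=0$, where $t=M_-/M_+$.

Let $\delta=m_l^2/2q^2$. The standard rate formula [17] gives $d\Gamma_{M'}/dq^2=\mathcal N(q^2)\,\Phi_{M'}$, with $\mathcal N$ common to all helicities, and

1) $M'=0$

$$
\Phi_0=\frac{\alpha^2}{q^2}\Big[(1+\delta)(M_-+2\kappa t^2M_+)^2+3\delta\,t^2(M_++2\kappa M_-)^2\Big], \tag{22}
$$

2) $M'=\pm1$

$$
\Phi_{\pm1}=(1+\delta)\Big[\alpha(1+\kappa t^2)\mp(1+\kappa)t\Big]^2 . \tag{23}
$$

The unknown $Z$ is contained in $\mathcal N$ and drops out of every fraction. This is why the result does not conflict with the large and uncertain corrections to the zero recoil normalization found in [12,14].

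It is useful to test the argument on a solvable case, which also shows that our assumptions are compatible with $\Delta\ne0$. Let the light cloud span Majorana's representation [18]. It contains each $j=\frac12,\frac32,\dots$ once, has $\mathbf J\cdot\mathbf K=0$, and admits a four-vector operator with time component $j+\frac12$.

We take $\bar\Lambda$ times this operator as the light four-momentum. The light energy is then $E=\bar\Lambda(j+\frac12)$, and the heavy quark momentum is $\boldsymbol\pi=i[E,\mathbf K]$. The Dirac equation reads

$$
(m_X-m_Q-E)\varphi=\boldsymbol\sigma\!\cdot\!\boldsymbol\pi\,\chi,\qquad(m_X+m_Q-E)\chi=\boldsymbol\sigma\!\cdot\!\boldsymbol\pi\,\varphi .
$$

On the $j=\frac12$ states, $(\boldsymbol\sigma\cdot\mathbf K)^2=\frac32+\boldsymbol\sigma\cdot\mathbf J$ equals $0$ for total spin zero and $2$ for total spin one. The pseudoscalar meson is therefore a BPS state. For the vector meson one finds

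$$
\chi=\frac{i\bar\Lambda\,\boldsymbol\sigma\cdot\mathbf K\,\varphi}{2m_c+\Delta-\bar\Lambda},\qquad\Delta\,(2m_c+\Delta-\bar\Lambda)=2\bar\Lambda^2 .
$$

Since $\|K_3e_{1/2}\|^2=\frac12$, the overlaps at small $\theta$ give $g_T/(tf_T)=\bar\Lambda/(2m_c+\Delta-\bar\Lambda)$. By the eigenvalue equation, this equals $\kappa$ of Eq. (21) for any $m_c$.

## IV. Determination of right-handed quark currents

The conventional form factors [2,19] are defined, in the same units, by

$$
\begin{aligned}
H_\pm&=C^2h_{A_1}(\alpha\mp tR_1),\qquad H_t=\alpha\,C^2h_{A_1}\frac{M_+}{\sqrt{q^2}}\,tR_0,\\
H_0&=\alpha\,C^2h_{A_1}\frac{M_-}{\sqrt{q^2}}\Big[1+\frac{w-1}{1-r}(1-R_2)\Big].
\end{aligned} \tag{24}
$$

Comparing with Eq. (20), we get $h_{A_1}=Z(1+\kappa t^2)/C^3$ and

$$
R_1=\frac{1+\kappa}{1+\kappa t^2},\qquad R_2=1-\frac{(1+3r)\,\kappa}{(w+1)(1+\kappa t^2)},\qquad R_0=\frac{1+2\kappa M_-/M_+}{1+\kappa t^2}. \tag{25}
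$$

The difference proposed in [3] becomes

$$
\Phi_{-1}-\Phi_{+1}=4\alpha\,t\,(1+\delta)(1+\kappa)(1+\kappa t^2). \tag{26}
$$

It remains odd in $\alpha$, but its size changes.

The ratio $x=(H_--H_+)/(H_-+H_+)=tR_1/\alpha$ and the ratio $R_2$ can both be extracted from the angular distribution with light leptons. This leads to two determinations of $\alpha$, each valid at every $w$ and to all orders in the BPS limit. The first uses the masses:

$$
\alpha=\frac tx\,\frac{1+\kappa}{1+\kappa t^2}. \tag{27}
$$

For the second, we note that Eq. (25) implies $1-R_2=\frac12(1+3r)(R_1-1)$. Hence

$$
\alpha=\frac tx\left[1+\frac{2(1-R_2)}{1+3r}\right]. \tag{28}
$$

This expression contains no quark mass and no hadronic parameter. The longitudinal amplitude measures the same power correction that distorts the transverse ones.

## V. Deviations from the BPS limit

The BPS limit is not exact in QCD, so we now drop Eq. (18). Let $h_V=R_1h_{A_1}$. From Eq. (11),

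$$
(1+\kappa t^2)V_T-t(1+\kappa)A_T=C(1-t^2)\big[g_T-\kappa tf_T+\tilde f_T-\kappa t\tilde g_T\big].
$$

Equation (10) gives $g_T=\frac32F_s-\frac12g_L$ and $f_L=f_T+\frac32F_d$. Eliminating $g_L$ with Eq. (12), we obtain the exact identity

$$
(1+\kappa t^2)\,h_V-(1+\kappa)\,h_{A_1}=\frac{\mathcal R}{C^3t}, \tag{29}
$$

where

$$
\begin{aligned}
\mathcal R={}&\tfrac32\big(F_s+\kappa tF_d\big)+(1-\lambda_1)\tilde F_a-\big(\lambda_1+\tfrac12\big)\tilde F_d\\
&+t(\lambda_2-\kappa)\tilde F_s+t\big(\lambda_2+\tfrac\kappa2\big)\tilde F_p .
\end{aligned} \tag{30}
$$

The leading overlaps $F_a$ and $F_p$ have disappeared. By Eqs. (8) and (15), every remaining term is linear in $e'$ or in $\tilde e$.

To bound $\mathcal R$, let $\zeta=\|\tilde e\|$. At lowest order $\zeta^2=(\mu_\pi^2-\mu_G^2)/4m_b^2$. We split $a$ into a part along $e$ and an orthogonal part $a_\perp$, and define

$$
\nu^2=\|a_\perp\|^2+\|d\|^2+\|s\|^2+\|p\|^2 .
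$$

The norm $\nu$ is of order $\Lambda/m_c$, with $\Lambda$ a hadronic scale.

By parity, $|\langle e|U|\tilde e\rangle|=|\langle\tilde e|U|e\rangle|$, and Eq. (16) applies to the latter. The part of $a$ along $e$ therefore contributes at most $\theta\beta\zeta/3$ to $\tilde F_a$. We use Eq. (16) for $F_s$ and $F_d$, and the Cauchy–Schwarz inequality for the rest. This gives

$$
|\mathcal R|\le\frac{\theta\beta}2\big(\|s\|+\kappa t\|d\|\big)+\zeta\Big(\frac{\theta\beta}3|\lambda_1-1|+\nu L\Big), \tag{31}
$$

$$
L^2=(\lambda_1-1)^2+(\lambda_1+\tfrac12)^2+t^2(\lambda_2-\kappa)^2+t^2(\lambda_2+\tfrac\kappa2)^2 .
$$

At fixed $w>1$, the BPS value of $R_1$ is thus approached at least linearly in $\beta$ and $\zeta$, without expanding in the masses.

The terms of order $1/m_c$ in $\mathcal R$ actually cancel. With $\epsilon_Q=\bar\Lambda/2m_Q$, the known first order result for arbitrary $\beta$ is [2,4]

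$$
R_1=1+\frac2{w+1}\big[\epsilon_c+\epsilon_b(1-2\eta)\big].
$$

Since $\kappa=\epsilon_c$ at this order, only the $\epsilon_b$ term survives in Eq. (29). It equals $\mathcal R=\langle e_{1/2}|U|\tilde e_{1/2}\rangle$, which is at most $\theta\beta\zeta/3$ in modulus. Counting $\zeta\sim\beta\Lambda/m_b$ as in [12], we conclude that

$$
R_1(w)=\frac{1+\kappa}{1+\kappa t^2}+O\!\Big(\beta^2\frac{\Lambda}{m_b}\Big)+O\!\Big(\beta\,\frac{\Lambda^2}{m_c^2}\Big), \tag{32}
$$

with $\kappa$ given by Eq. (13). Every higher power correction also carries a factor $\beta$.

At $w=1$ the first error term is at most $\beta\sqrt{\mu_\pi^2-\mu_G^2}/3m_b$, in agreement with the bound given in [12]. This is below $0.02$ for $\beta\le0.8$ and $\mu_\pi^2-\mu_G^2\le0.1\ {\rm GeV}^2$.

Equation (27) inherits the protection of Eq. (32). Equation (28) does not, because $R_2$ receives corrections of order $\beta\Lambda/m_c$.

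## VI. Connection with the conventional heavy quark expansion

We first recover Ref. [3]. There the spinor factors are $A=\cosh(y_B/2)$ and $Bp=\tanh(y_B/2)$, with $y_B$ the rapidity of the $B$ in the lepton pair rest frame. The primed factors refer to the $D^*$. Using $\theta=y_{D^*}-y_B$ and $m_B\sinh y_B=m_{D^*}\sinh y_{D^*}$, one finds

$$
\begin{aligned}
AA'(1-BB'p^2)&=C, & AA'(B'-B)p&=Ct,\\
AA'(1+BB'p^2)&=CM_-/\sqrt{q^2}, & AA'(B+B')p&=CtM_+/\sqrt{q^2}.
\end{aligned}
$$

The distributions of [3] are therefore Eqs. (22) and (23) at $\kappa=0$.

Next we expand Eq. (21), using $\Delta=2\mu_G^2/3m_c+\dots$:

$$
\kappa=\epsilon_c+\frac{2\mu_G^2}{3\bar\Lambda^2}\,\epsilon_c^2+O(1/m_c^3). \tag{33}
$$

At first order $Z=1$ by Luke's theorem [4]. Equation (25) then corresponds to $\eta=\frac12$ and $\chi_1(w)=\chi_2(w)=\chi_3(w)=0$. This extends the zero recoil relations of [15] to all $w$.

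At second order, $B\to D^*$ involves four of the six functions $\ell_i$ of [7,8]. In units of $\epsilon_c^2\xi$ they contribute

- $\ell_2-\ell_5$ to $h_V$,
- $\ell_2-t^2\ell_5$ to $h_{A_1}$,
- $\ell_3+\ell_6$ to $h_{A_2}$,
- $\ell_2-\ell_3-\ell_5+\ell_6$ to $h_{A_3}$.

In the BPS limit our result gives

$$
\ell_2={\rm const},\qquad\ell_3=0,\qquad\ell_5=-\frac{2\mu_G^2}{3\bar\Lambda^2},\qquad\ell_6=\frac{3\ell_5}{w+1}. \tag{34}
$$

The residual chiral expansion [9] gives the second order term $2\mu_\pi^2\epsilon_c^2/3\bar\Lambda^2$ in $R_1(1)$. For $\mu_\pi^2=\mu_G^2$ this agrees with Eq. (33). In the BPS limit that term thus follows without a truncation, and Eq. (25) supplies its recoil dependence and all higher orders.

For orientation we evaluate the formulas; no fit is performed. With $\bar\Lambda=0.5\pm0.1$ GeV, $m_c=m_D-\bar\Lambda$ and $\Delta=0.14$ GeV, we have $\kappa\simeq0.20\pm0.05$. The central value gives:

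| $w$ | $R_1$ | $R_2$ | $R_0$ |
|---|---|---|---|
| 1.00 | 1.20 | 0.79 | 1.18 |
| 1.25 | 1.17 | 0.81 | 1.15 |
| 1.50 | 1.15 | 0.84 | 1.13 |

The one-loop matching adds $4\alpha_s/3\pi\simeq0.11$ to $R_1(1)$ and changes $R_2(1)$ by less than $0.01$ [2,5]. The experimental averages, obtained assuming the SM, are $R_1(1)=1.27(3)$ and $R_2(1)=0.85(2)$ [20]. The first of these is really a measurement of $R_1(1)/\alpha$.

Setting $R_1=1$ would give $\alpha\simeq0.79$. With the one-loop term included, Eq. (27) gives $\alpha\simeq1.03$ and Eq. (28) gives $\alpha\simeq0.98$.

These numbers carry no error for BPS violation, and we do not claim that they improve on the precision of the lattice. In nature $\beta$ is not small, and the worst case in Eq. (31) is too weak to serve as a useful error bar. The BPS slope of $h_{A_1}$ is also well below the measured one, as stressed in [15]. That slope is governed mainly by $F_a$, which does not appear in the remainder (30).

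## VII. Conclusions

We have obtained the $B\to D^*\bar\nu l$ helicity amplitudes in the BPS limit to all orders in the heavy quark expansion, with tree level matching. Lorentz symmetry removes two of the four light cloud components of the $D^*$ from the amplitude. The axial Ward identity fixes the ratio of the other two. Only a normalization is left, and it cancels in the helicity fractions.

The formulas of Dai and Oset are the case $\kappa=0$. In the BPS limit, Eq. (20) replaces the unknown functions of second and higher order by the single mass ratio $\kappa$, and Eq. (28) gives the right-handed coupling with no hadronic input.

Outside the limit, the ratio controlling the helicity asymmetry obeys the exact identity (29). Its remainder has no $1/m_c$ term and vanishes with the BPS violation. Equation (25) can be tested directly on the lattice, where the charm mass can be varied.
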